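\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmpl}[thrm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\sg}{\langle\mathcal{G}\rangle}
\newcommand{\oG}{\overline{G}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
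\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{The Identity Problem in virtually solvable matrix groups:\\ polynomial time or undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that finitely many matrices over a number field generate a virtually solvable group.
We decide in polynomial time whether the semigroup they generate contains the identity (the Identity Problem) and whether it is a group (the Group Problem).
The dimension and the field are part of the input.
Polynomial bounds were known for nilpotent groups, starting with Dong's theorem for class at most ten, while for virtually solvable groups Bodart and Dong had proved decidability.
We also show that both problems are undecidable in a solvable matrix group over $\Z[X,X^{-1}]$, and that they can be solved in polynomial time over each finitely generated field of positive characteristic.
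This gives a dichotomy for virtually solvable matrix groups over all finitely generated fields.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph*{Algorithmic problems in matrix semigroups.}
A finite set $\mG=\{A_1,\dots,A_K\}$ of invertible matrices generates a semigroup $\sg$ and a group $\sg_{grp}$.
Membership in either is undecidable in general.
Choffrut and Karhum\"aki~\cite{CK} proposed two more restricted questions:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item \textit{(Identity Problem)} is the identity matrix $I$ an element of $\sg$?
\item \textit{(Group Problem)} is $\sg$ equal to $\sg_{grp}$?
\end{enumerate}
These too are undecidable, already in $\SL(4,\Z)$~\cite{BP}.
Following Dong~\cite{DongNil}, we treat them together.

\begin{defn}
The \emph{invertible subset} of $\mG$ is $\mG_{inv}=\{A\in\mG \mid A^{-1}\in\sg\}$.
\end{defn}

A cyclic shift of a word with product $I$ again has product $I$.
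So $\mG_{inv}$ is the set of letters that occur in such words, and we obtain the following.

\begin{prop}\label{prop:inv}
We have $I\in\sg$ if and only if $\mG_{inv}\neq\emptyset$, and $\sg$ is a group if and only if $\mG_{inv}=\mG$.
If $\mG_{inv}\subseteq\mG'\subseteq\mG$, then $\mG'_{inv}=\mG_{inv}$.
\end{prop}

\paragraph*{Nilpotent groups, solvable groups, and related work.}
A group is \emph{virtually solvable} if it has a solvable subgroup of finite index.
By the Tits alternative~\cite{Tits}, these are exactly the finitely generated matrix groups without non-abelian free subgroups.

For commuting matrices, polynomial time algorithms follow from the work of Babai et al.~\cite{BBCIL}.
Dong~\cite{DongNil} computed the invertible subset in polynomial time in subgroups of the unitriangular group $\UT(n,\Q)$ of nilpotency class at most ten.
He reduced each higher class to a conjecture on the Baker-Campbell-Hausdorff formula.
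Shafrir~\cite{Shafrir} and Bodart, Ciobanu and Metcalfe~\cite{BCM} then proved that a submonoid of a finitely generated nilpotent group is the whole group if it maps onto the abelianization.
This gives decidability in all such groups, and polynomial time in each fixed one.
The paper~\cite{BCM} also treats certain groups of affine maps of $\Q$ by means of left-orders.

Dong~\cite{DongMeta} proved decidability in finitely generated metabelian groups.
The most general result that we know of is due to Bodart and Dong~\cite{BD}: both problems are decidable in virtually solvable matrix groups over the algebraic numbers.
Their theorem comes without a complexity bound.
The algorithm tries all subsets of $\mG$, builds an automaton on the cosets of a triangularizable subgroup, whose index can be exponential, and reduces to rational subsemigroups of metabelian groups.

\paragraph*{Main contribution.}
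We obtain polynomial time for the whole class of groups considered in~\cite{BD}, and we determine what happens over the remaining finitely generated fields.

The algorithm rests on a geometric criterion.
If $\sg$ is not a group, then $\sg_{grp}$ acts by affine maps on a real vector space so that every generator maps a certain orthant into itself, and some generator maps it strictly inside itself.
A continuous analogue is Lawson's description of the maximal subsemigroups with interior of solvable Lie groups~\cite{Lawson}.
We show that the linear part of the action can be taken from a list of polynomial size.
The translation part is then found by linear programming, with the help of a polynomial time Levi decomposition of the Zariski closure.

Our proof uses the nilpotent theorem of~\cite{Shafrir,BCM}.
The reduction to the abelianization of the unipotent part goes back to~\cite{BD}, and the loop that discards generators to~\cite{DongNil,Shafrir}.
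The undecidability proof combines the arithmetic encoding of counter machines of Minsky and Conway~\cite{Minsky,Conway} with a variant of Hall's centre-by-metabelian group~\cite{Hall}.
The idea of simulating such machines in solvable groups is due to Kharlampovich~\cite{Kh}.

\section{Main results}\label{sec:main}

\begin{thrm}\label{thm:main}
Given a number field $\K$ and a finite set $\mG\subseteq\GL(n,\K)$ that generates a virtually solvable group, the invertible subset of $\mG$ can be computed in deterministic polynomial time.
\end{thrm}

The input consists of an irreducible polynomial defining $\K$ and the entries of the matrices, with all coefficients written in binary.
One polynomial bounds the running time for all $n$ and $\K$, and no bound on the nilpotency class, derived length or index is assumed.
Virtual solvability can itself be tested in polynomial time~\cite{Beals}.
The proof occupies Sections~\ref{sec:alg}--\ref{sec:comp}.
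Since every virtually polycyclic group embeds in some $\GL(n,\Z)$~\cite[Chapter~5]{Segal}, we get the following.

\begin{cor}
In each fixed virtually polycyclic group, with elements given as words, the Identity Problem and the Group Problem are decidable in polynomial time.
\end{cor}

In characteristic zero, a single transcendental number destroys decidability.

\begin{thrm}\label{thm:undec}
There is a finitely generated centre-by-metabelian group of upper triangular matrices over $\Z[X,X^{-1}]$ in which the Identity Problem and the Group Problem are undecidable.
\end{thrm}

This group has derived length three, which is the least possible by~\cite{DongMeta}.

\begin{thrm}\label{thm:charp}
Fix a finitely generated field $F$ of positive characteristic.
Given a finite set $\mG\subseteq\GL(n,F)$ that generates a virtually solvable group, its invertible subset can be computed in deterministic polynomial time.
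\end{thrm}

Here $F$ is a fixed finite extension of some $\F_p(X_1,\dots,X_m)$, and polynomials are written densely.
Theorems~\ref{thm:undec} and~\ref{thm:charp} are proved in Section~\ref{sec:fields}.
The three theorems cover all cases.

\begin{cor}
Let $F$ be a finitely generated field.
For virtually solvable matrix groups over $F$, both problems are undecidable if $F$ contains a copy of $\Q(X)$, and decidable in polynomial time otherwise.
\end{cor}

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Submonoids.}
Throughout, $G=\sg_{grp}$ and $M=\sg\cup\{I\}$.
The semigroup $\sg$ is a group exactly when $M=G$.
Note that $M$ maps onto every finite quotient of $G$.
The next two lemmas are known, and Appendix~\ref{app} contains their proofs.

\begin{lem}\label{lem:schreier}
Let $P$ be a submonoid of a group $\Gamma$, and let $N$ be a normal subgroup with $PN=\Gamma$.
If $P$ generates $\Gamma$ as a group, then $P\cap N$ generates $N$ as a group.
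\end{lem}

\begin{lem}[\cite{Shafrir,BCM}]\label{lem:nil}
Let $P$ be a submonoid that generates a finitely generated nilpotent group $\Gamma$ as a group.
If no non-zero homomorphism $\Gamma\to\R$ is non-negative on $P$, then $P=\Gamma$.
\end{lem}

\paragraph*{Algebraic groups.}
We identify algebraic groups with their complex points, and write $\Ad(g)x=gxg^{-1}$.
We use two standard facts~\cite{Milne,Segal}.
\begin{enumerate}[noitemsep,label=(F\arabic*)]
\item\label{F1} Let $N\le\UT(n,\Q)$. The $\Q$-span $\fn$ of $\log N$ is a Lie algebra, and $\exp(\fn\otimes\C)$ is the Zariski closure of $N$.
The homomorphisms $N\to\R$ are the maps $\lambda\circ\log$, where $\lambda\colon\fn\to\R$ is $\Q$-linear and vanishes on $[\fn,\fn]$.
A subalgebra of $\fn$ that maps onto $\fn/[\fn,\fn]$ equals $\fn$.
\item\label{F2} The Zariski closure $L$ of a completely reducible subgroup of $\GL(n,\Q)$ is reductive, and all its rational representations are completely reducible.
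If the subgroup is virtually solvable, the identity component $L^0$ is a torus.
\end{enumerate}

\paragraph*{Polynomial time subroutines.}
The linear span of a matrix group given by generators has a basis of words of length less than $n^2$, which is found in polynomial time by extending words one letter at a time.
The following tasks can also be done in deterministic polynomial time.
\begin{enumerate}[noitemsep,label=(S\arabic*)]
\item\label{S1} Compute the radical of a finite dimensional $\Q$-algebra $B$ and the simple components of its semisimple quotient~\cite{FR}.
By isolating real roots for the commutative components, we can then list the at most $\dim B$ algebra homomorphisms $B\to\R$, each with values in an explicit real number field of degree at most $\dim B$.
\item\label{S2} Decide whether given rational matrices generate a finite group~\cite{BBR}.
\item\label{S3} Given commuting invertible rational matrices $\delta_1,\dots,\delta_K$, find a basis of the lattice $\{e\in\Z^K\mid\prod_i\delta_i^{e_i}=I\}$~\cite{BBCIL}.
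\item\label{S4} Decide feasibility of linear inequalities with coefficients in a real number field that is part of the input. The time is polynomial in the size of the coefficients and the degree of the field~\cite{Beling}.
\end{enumerate}

\section{Polynomial time algorithm for Theorem~\ref{thm:main}}\label{sec:alg}

Replacing each entry by its matrix of multiplication on $\K$ embeds $\GL(n,\K)$ into $\GL(n[\K:\Q],\Q)$ in polynomial time.
So we assume $\K=\Q$ until the end of Section~\ref{sec:comp}.
Inequalities between vectors are meant coordinatewise.

\begin{defn}
Let $G$ act on a finite set $\Omega$.
A representation $\rho$ of $G$ on $\R^\Omega$ is \emph{positive monomial} if $\rho(g)e_x\in\R_{>0}\,e_{gx}$ for all $g\in G$ and $x\in\Omega$.
A \emph{cocycle} for $\rho$ is a map $c\colon G\to\R^\Omega$ with $c(gh)=c(g)+\rho(g)c(h)$.
It is an \emph{obstruction} if $c(A_i)\ge0$ for all $i$, and $c(A_j)\neq0$ for some $j$.
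\end{defn}

For the trivial representation on $\R$, an obstruction is a non-zero homomorphism $G\to\R$ that is non-negative on $\mG$.
These suffice for nilpotent groups, but not for solvable ones.

\begin{exmpl}\label{ex}
Consider the following affine maps of the plane:
\[
A_1=\begin{pmatrix}2&0&0\\0&\frac12&0\\0&0&1\end{pmatrix},\quad
A_2=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\quad
A_3=\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}.
\]
The relations $A_2^2=(A_1A_2)^2=I$ and $A_1A_3A_1^{-1}=A_3^2$ show that $\Hom(G,\R)=0$ and that $A_1,A_2\in\mG_{inv}$.
The linear part of $G$ is positive monomial, and the translation part is an obstruction that is non-zero on $A_3$.
Theorem~\ref{thm:crit}(i) below gives $\mG_{inv}=\{A_1,A_2\}$.
\end{exmpl}

To search for obstructions we first put $G$ into a normal form.
Solvability is not needed for this.

\begin{prop}\label{prop:levi}
Given a finite set $\mG\subseteq\GL(n,\Q)$, one can compute in polynomial time a rational change of basis that makes $G$ block upper triangular, and a Lie algebra $\fu$ of strictly block upper triangular rational matrices, with the following properties.
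Write $\pi(g)$ for the block diagonal part of $g$.
\begin{enumerate}[nosep,label=(\roman*)]
\item The group $\pi(G)$ is completely reducible.
\item The Zariski closure of $G$ is $\oG=U\rtimes L$, where $U=\exp(\fu\otimes\C)$ and $L$ is the closure of $\pi(G)$.
\end{enumerate}
\end{prop}

Let $G$ be virtually solvable and in this form. Put
\[
T=G\cap\oG^{\,0},\qquad N=G\cap U,\qquad W=\fu/[\fu,\fu],\qquad b(g)=\log\big(g\,\pi(g)^{-1}\big)+[\fu,\fu]\in W.
\]
The normal subgroup $T$ has finite index in $G$ and is dense in $\oG^{\,0}$.
By~\ref{F2}, the group $T/N\cong\pi(T)\le L^0$ is abelian.
The group $G$ acts on $W$ by conjugation.
This action factors through $L$, so it is completely reducible.
Moreover
\[
b(gh)=b(g)+g\,b(h).
\]
Let $C\subseteq\End_\Q(W)$ be the span of the image of $T$.
Then $G$ permutes the finitely many $\Q$-algebra homomorphisms $\omega\colon C\to\R$ by $(g\omega)(z)=\omega(g^{-1}zg)$.

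\begin{defn}
A \emph{test pair} $(\omega,\chi)$ consists of a $\Q$-algebra homomorphism $\omega\colon C\to\R$, with stabilizer $H\le G$, and a character $\chi\colon H\to\R_{>0}$ obtained from a $\Q$-algebra homomorphism to $\R$ of the span of $H$ in $\End_\Q(W)$.
\end{defn}

Given a test pair, let $\Omega=G\omega$.
For $x\in\Omega$ fix $\tau_x\in G$ with $\tau_x\omega=x$, taking $\tau_\omega=I$.
The induced representation
\[
\rho(g)e_x=\chi(\tau_{gx}^{-1}g\tau_x)\,e_{gx}
\]
is positive monomial.
For each $v\in\R^\Omega$ and each $\Q$-linear map $\ell\colon W\to\R^\Omega$ satisfying $\ell(A_iw)=\rho(A_i)\ell(w)$ for all $i$ and $w$, we get a cocycle
\begin{equation}\label{eq:cocycle}
c(g)=\ell(b(g))+\rho(g)v-v.
\end{equation}
In Example~\ref{ex}, $W=\Q^2$ and $C$ consists of the diagonal matrices.
If $\omega$ and $\chi$ both read off the first diagonal entry, then~\eqref{eq:cocycle} includes the obstruction found there.

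\begin{thrm}\label{thm:crit}
Let $G\le\GL(n,\Q)$ be virtually solvable and in the form of Proposition~\ref{prop:levi}.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $c$ is an obstruction and $c(A_j)\neq0$, then $A_j\notin\mG_{inv}$.
\item If $\sg$ is not a group, then there is an obstruction that is either a homomorphism $G\to\R$ or a cocycle~\eqref{eq:cocycle} for some test pair.
\end{enumerate}
\end{thrm}

\begin{proof}[Proof of part (i)]
The cocycle identity shows that $c\ge0$ on $M$.
If $A_j^{-1}\in M$, then $0=c(I)=c(A_j)+\rho(A_j)c(A_j^{-1})$ is a sum of two non-negative vectors, so $c(A_j)=0$.
This argument is valid in any group.
\end{proof}

Part (ii) is proved in Section~\ref{sec:crit}.
Proposition~\ref{prop:levi} and the next proposition are proved in Section~\ref{sec:comp}.
We identify a homomorphism $\varphi\colon G\to\R$ with the vector $(\varphi(A_i))_i\in\R^K$.

\begin{prop}\label{prop:data}
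For $G$ as in Theorem~\ref{thm:crit}, one can compute in polynomial time:
\begin{enumerate}[nosep,label=(\roman*)]
\item all test pairs, and for each of them the matrices $\rho(A_i)$ over an explicit real number field;
\item a basis of $\Hom(G,\R)\subseteq\R^K$ consisting of rational vectors.
\end{enumerate}
\end{prop}

\begin{algorithm}[ht]
\caption{Invertible subset in a virtually solvable group}\label{alg}
\begin{description}[nosep]
\item[Input:] A finite set $\mG\subseteq\GL(n,\Q)$ generating a virtually solvable group.
\item[Output:] The set $\mG_{inv}$.
\end{description}
\begin{enumerate}[nosep,leftmargin=4em,rightmargin=2em,label=Step~\arabic*]
\item Set $\mG':=\mG$.
\item While $\mG'\neq\emptyset$:
\begin{enumerate}[nosep]
\item Apply Propositions~\ref{prop:levi} and~\ref{prop:data} to a copy of $\mG'$.
\item For each $A\in\mG'$, test whether some homomorphism to $\R$ or some cocycle~\eqref{eq:cocycle} is non-negative on $\mG'$ and non-zero on $A$.
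\item If no test succeeds, leave the loop. Otherwise delete one such $A$ from $\mG'$.
\end{enumerate}
\item Return $\mG'$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:crit} and Propositions~\ref{prop:levi} and~\ref{prop:data}]
We use Algorithm~\ref{alg}.
By Theorem~\ref{thm:crit}(i) and Proposition~\ref{prop:inv}, the inclusion $\mG_{inv}\subseteq\mG'$ holds throughout.
At termination, either $\mG'$ is empty or $\langle\mG'\rangle$ is a group by Theorem~\ref{thm:crit}(ii).
Hence $\mG'=\mG_{inv}$.

There are at most $K$ rounds, and each starts from a subset of the original matrices.
For a fixed test pair, the conditions in Step~2(b) are linear in the unknowns $\ell$ and $v$: by homogeneity, we may replace $c(A)\ne0$ by $\sum_xc(A)_x\ge1$.
So each test is an instance of~\ref{S4} of polynomial size.
The same holds for homomorphisms.
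\end{proof}

\section{Proof of Theorem~\ref{thm:crit}(ii)}\label{sec:crit}

The proof has three parts.
We first show that it suffices to find a suitable action of a finite index subgroup on a line.
Next, we obtain a character from an invariant convex cone attached to $M\cap N$.
Finally, we find a point of the line that no element of the monoid moves to the left.

\subsection{Subgroups of finite index}

The two lemmas of this subsection hold for any group $G$ generated by a finite set $\mG$.
Let $c$ be a cocycle for a positive monomial representation $\rho$.
Then $G$ acts on $\R^\Omega$ by $g\cdot v=\rho(g)v+c(g)$.
The coordinate $(g\cdot v)_{gx}$ is an increasing affine function of $v_x$ alone, which we call $g_x$.
We have $(gh)_x=g_{hx}\circ h_x$.

\begin{lem}\label{lem:pot}
Suppose that $G$ is transitive on $\Omega$, and let $\omega\in\Omega$ and $y_0\in\R$.
Suppose that $m_\omega(y_0)\ge y_0$ for every $m\in M$ fixing $\omega$, and that the inequality is strict for at least one such $m$.
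Then $g\mapsto c(g)+\rho(g)v-v$ is an obstruction for some $v\in\R^\Omega$.
\end{lem}

\begin{proof}
Let $Y_x=\{m_\omega(y_0)\mid m\in M,\ m\omega=x\}$.
As $M$ and $G$ induce the same permutations of $\Omega$, this set is non-empty, and some $m'\in M$ sends $x$ to $\omega$.
Then $m'_x(y)\ge y_0$ for all $y\in Y_x$, so $Y_x$ is bounded below.
Put $v_x=\inf Y_x$, and note that $v_\omega=y_0$.
For $A\in\mG$ we have $A_x(Y_x)\subseteq Y_{Ax}$, so $A_x(v_x)\ge v_{Ax}$.
Thus $A\cdot v\ge v$.
If equality held for all $A\in\mG$, then $G$ would fix $v$, contrary to the strict inequality.
\end{proof}

\begin{lem}\label{lem:onto}
Suppose that no non-zero homomorphism $G\to\R$ is non-negative on $\mG$.
Let $T$ be a normal subgroup of finite index in $G$, and let $N_0$ be a normal subgroup of $T$ with $T/N_0$ nilpotent.
Then $(M\cap T)N_0=T$.
\end{lem}

\begin{proof}
The group $T$ is finitely generated, and $M\cap T$ generates it by Lemma~\ref{lem:schreier}.
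If the conclusion fails, Lemma~\ref{lem:nil} gives a non-zero homomorphism $\varphi\colon T\to\R$ that is non-negative on $M\cap T$.
It is positive on some element of $M\cap T$.
Let $\Omega=G/T$, with coset representatives $\tau_x$ and $\tau_T=I$.
The formula $c(g)_{gx}=\varphi(\tau_{gx}^{-1}g\tau_x)$ defines a cocycle for the permutation representation on $\R^\Omega$.
Lemma~\ref{lem:pot}, applied to the coset $T$ and $y_0=0$, gives an obstruction for this representation.
The sum of its coordinates is a non-zero homomorphism $G\to\R$ that is non-negative on $\mG$, a contradiction.
\end{proof}

\subsection{An invariant cone}

We return to the notation of Section~\ref{sec:alg}.
Let $\fn'\subseteq\fn\subseteq\fu$ be the $\Q$-spans of $\log[T,T]$ and $\log N$ respectively.
The closure of $[T,T]$ is normal in $\oG^{\,0}$, with commutative quotient.
Hence, by~\ref{F1},
\begin{equation}\label{eq:derived}
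[\fu,\fu]\subseteq\fn'\qquad\text{and}\qquad(\Ad(t)-1)\,\fu\subseteq\fn'\quad\text{for all }t\in T.
\end{equation}

For the rest of this section, assume that $M\neq G$ and that no homomorphism $G\to\R$ is an obstruction.
Put $P=M\cap N$.
Lemma~\ref{lem:onto} gives $(M\cap T)N=T$, so $MN=MT=G$.
It follows that $P\ne N$, and that $P$ generates $N$ by Lemma~\ref{lem:schreier}.
Consider the closed convex cone
\[
D=\{\lambda\in\Hom_\Q(\fn,\R)\mid\lambda([\fn,\fn])=0\text{ and }\lambda(\log u)\ge0\text{ for all }u\in P\}.
\]

\begin{lem}\label{lem:cone}
We have $D\neq\{0\}$ and $D\cap-D=\{0\}$. Moreover, $D$ is stable under $\lambda\mapsto\lambda\circ\Ad(g)$ for all $g\in G$.
\end{lem}

\begin{proof}
Suppose that $D=\{0\}$.
Then the image of $\log P$ generates $(\fn/[\fn,\fn])\otimes\R$ as a convex cone, and so does the image of $\log P_0$ for some finite $P_0\subseteq P$.
Given $u\in P$, let $N_1$ be the group generated by $P_0\cup\{u\}$.
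By~\ref{F1}, $\log N_1$ spans $\fn$, and no non-zero homomorphism $N_1\to\R$ is non-negative on $P_0$.
Lemma~\ref{lem:nil} gives $u^{-1}\in P$.
So $P$ is a group and $P=N$, a contradiction.

If $\lambda\in D\cap-D$, the homomorphism $\lambda\circ\log$ vanishes on $P$, hence on $N$. So $\lambda=0$.

For $g\in G$, choose $m\in M\cap gN$ and $m'\in M\cap g^{-1}N$.
For $u\in P$ and $k\ge1$, the element $mu^km'=(mum^{-1})^k(mm')$ lies in $P$.
So every $\lambda\in D$ satisfies
\[
k\,\lambda(\Ad(m)\log u)+\lambda(\log(mm'))\ge0 .
\]
Letting $k\to\infty$ shows $\lambda\circ\Ad(m)\in D$.
As $N$ acts trivially on $\fn/[\fn,\fn]$, we have $\lambda\circ\Ad(m)=\lambda\circ\Ad(g)$.
\end{proof}

\begin{lem}\label{lem:eigen}
There are a test pair $(\omega,\chi)$, with stabilizer $H\supseteq T$, and a $\Q$-linear map $\lambda\colon W\to\R$ such that:
\begin{enumerate}[nosep,label=(\roman*)]
\item $\chi$ is non-trivial on $T$, and $\lambda(hw)=\chi(h)\lambda(w)$ for all $h\in H$ and $w\in W$;
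\item $\lambda(b(u))\ge0$ for all $u\in P$, with strict inequality for some $u\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: an eigenvector for $T$.}
An invertible linear map preserving a non-zero closed convex cone without lines has an eigenvector in that cone with positive eigenvalue.
This follows from Brouwer's theorem on a compact base of the cone.
The intersection of the eigenspace with the cone is a cone of the same kind, and it is preserved by every commuting map that preserves the original cone.
Now $T$ acts on $D$ through the finitely generated abelian group $T/N$.
Treating its generators one by one, we find a character $\chi_0\colon T\to\R_{>0}$ for which
\[
D_0=\{\lambda\in D\mid\lambda\circ\Ad(t)=\chi_0(t)\lambda\text{ for all }t\in T\}
\]
contains some $\lambda_0\neq0$.

\textbf{Step 2: $\chi_0$ is non-trivial.}
Suppose that $\chi_0=1$.
Then $N_0=\ker(\lambda_0\circ\log)$ is normal in $T$, and $N/N_0$ is central in $T/N_0$.
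So $T/N_0$ is nilpotent, and Lemma~\ref{lem:onto} gives $PN_0=N$.
The homomorphism $\lambda_0\circ\log$ is therefore non-negative on the whole group $N$.
This forces $\lambda_0=0$, a contradiction.

\textbf{Step 3: an eigenvector for the stabilizer.}
Let $H=\{h\in G\mid\chi_0(hth^{-1})=\chi_0(t)\text{ for all }t\in T\}$.
This group contains $T$ and preserves $D_0$.
Let $d$ be the dimension of the span of $D_0$, and let $\chi(h)$ be the $d$-th root of the absolute value of the determinant of $h$ on that span.
Then $\chi\colon H\to\R_{>0}$ is a character extending $\chi_0$.
Put
\[
\lambda=\sum_{hT\in H/T}\chi(h)^{-1}\,\lambda_0\circ\Ad(h).
\]
The summands are well defined non-zero elements of $D$, so $\lambda\in D\setminus\{0\}$.
By construction, $\lambda\circ\Ad(h)=\chi(h)\lambda$ for all $h\in H$.

\textbf{Step 4: passing to $W$.}
The line $\C\lambda$ in the dual of $\fn\otimes\C$ is stable under $T$, and so under its closure, which contains $U$.
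A unipotent group acts trivially on a line, so $\lambda([\fu,\fn])=0$.
Choose $t\in T$ with $\chi(t)\neq1$.
For $x,y\in\fu$, it follows from~\eqref{eq:derived} that $[x,y]\in\fn$ and that
\[
\Ad(t)[x,y]-[x,y]=[\Ad(t)x-x,\Ad(t)y]+[x,\Ad(t)y-y]\in[\fu,\fn].
\]
Applying $\lambda$ gives $(\chi(t)-1)\lambda([x,y])=0$.
So $\lambda$ descends to the $G$-submodule $\fn/[\fu,\fu]$ of $W$.
Extend it by zero on a $G$-stable complement.
Then (i) holds.
Property (ii) holds because $b(u)=\log u+[\fu,\fu]$ for $u\in N$, and because $\lambda\in D$ while $-\lambda\notin D$.

Finally, $\lambda$ is an eigenvector for the whole span of $H$ in $\End_\Q(W)$.
Its eigenvalue is an algebra homomorphism that induces $\chi$.
Let $\omega$ be the restriction of this homomorphism to $C$.
Since $T$ spans $C$, the stabilizer of $\omega$ is exactly $H$.
\end{proof}

\subsection{Full proof of Theorem~\ref{thm:crit}(ii)}

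\begin{proof}
Take $\omega,\chi,H,\lambda$ from Lemma~\ref{lem:eigen}.
The group $H$ acts on $\R$ by
\[
h\cdot y=\chi(h)y+\lambda(b(h)).
\]
Elements of $P$ act as translations by non-negative amounts, at least one of which is positive.
Call $h$ \emph{expanding} if $\chi(h)>1$ and \emph{contracting} if $\chi(h)<1$.
In either case $h$ has a unique fixed point $\fix(h)$.
Both kinds occur in $M\cap T$, since $(M\cap T)N=T$ and $\chi$ is trivial on $N$ but not on $T$.

We claim that $\fix(g)\le\fix(h)$ whenever $g\in M\cap H$ is expanding and $h\in M\cap H$ is contracting.
Suppose instead that $\fix(h)<\fix(g)$.
After taking powers we may assume $g,h\in T$.
Choose $g'\in M\cap g^{-1}N$ and $h'\in M\cap h^{-1}N$.
As $T/N$ is abelian,
\[
u_k=g^kh^k(g')^k(h')^k\in P\qquad\text{for all }k\ge1.
\]
Let $y=\fix(h')$.
The sequence $(g')^k\cdot y$ is bounded because $g'$ is contracting.
So $y_k=h^k(g')^k\cdot y$ tends to $\fix(h)$, and
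\[
u_k\cdot y=\fix(g)+\chi(g)^k\,\big(y_k-\fix(g)\big)\longrightarrow-\infty .
\]
This contradicts $u_k\cdot y\ge y$, and proves the claim.

Let $y_0$ be the supremum of the fixed points of the expanding elements of $M\cap H$.
It is finite by the claim.
If $m\in M\cap H$ is expanding or contracting, then $m\cdot y_0-y_0=(\chi(m)-1)(y_0-\fix(m))\ge0$.
Otherwise $m$ is a translation by some $\beta$.
Take an expanding $g\in M\cap H$.
Each $m^kg$ is expanding, so $g\cdot y_0+k\beta\ge y_0$ for all $k$, and $\beta\ge0$.
Thus $m\cdot y_0\ge y_0$ for all $m\in M\cap H$, with strict inequality for some $m\in P$.

Define $\ell\colon W\to\R^\Omega$ by $\ell(w)_x=\lambda(\tau_x^{-1}w)$.
Then
\[
\ell(gw)_{gx}=\lambda\big((\tau_{gx}^{-1}g\tau_x)\,\tau_x^{-1}w\big)=\chi(\tau_{gx}^{-1}g\tau_x)\,\ell(w)_x,
\]
that is, $\ell(gw)=\rho(g)\ell(w)$.
For the cocycle $\ell\circ b$ and $h\in H$, the map $h_\omega$ of Lemma~\ref{lem:pot} is $y\mapsto h\cdot y$.
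That lemma now gives an obstruction of the form~\eqref{eq:cocycle}.
\end{proof}

\section{Proofs of Propositions~\ref{prop:levi} and~\ref{prop:data}}\label{sec:comp}

\subsection{Proof of Proposition~\ref{prop:levi}}

\begin{proof}
Compute the radical $J$ of the span of $G$, and a basis adapted to the flag $\Q^n\supseteq J\Q^n\supseteq J^2\Q^n\supseteq\cdots$.
Each member of the flag has a basis of products of at most $n$ basis elements of $J$ with unit vectors, so this takes polynomial time.
Now $G$ is block upper triangular with $r\le n$ blocks, and (i) holds.
To get (ii), we conjugate by a block unitriangular matrix, which does not change $\pi$.

\textbf{Step 1: the normalization.}
Let $\fm=\fm_1\oplus\dots\oplus\fm_{r-1}$ be the algebra of strictly block upper triangular matrices, where $\fm_d$ is the $d$-th block superdiagonal.
Let $a_i=\Ad(\pi(A_i))\in\End(\fm)$, and let $E$ be the unital algebra generated by the $a_i$.
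It preserves each $\fm_d$, and it is semisimple by~\ref{F2}.
The left ideal $\sum_iE(1-a_i)$ is two-sided, being the image of the augmentation ideal of $\Q[G]$.
So it has a unit element $e$, which is its only element with $(1-a_j)e=1-a_j$ for all $j$.
By solving linear equations we find $e$ and $p_1,\dots,p_K\in E$ with $\sum_ip_i(1-a_i)=e$.
Replacing $p_i$ by $ep_i$, we may assume $ep_i=p_i$.

We look for $X=I+X_1+\dots+X_{r-1}$, with $X_d\in\fm_d$, such that
\begin{equation}\label{eq:gauge}
\sum_{i=1}^Kp_iY_i=0,\qquad\text{where }Y_i=\log\big(XA_iX^{-1}\pi(A_i)^{-1}\big).
\end{equation}
Write $A_i\pi(A_i)^{-1}=I+\sum_jU_{ij}$ with $U_{ij}\in\fm_j$. Then
\[
Y_i=\log\Big(\big(I+\textstyle\sum_jX_j\big)\big(I+\sum_jU_{ij}\big)\big(I+\sum_ja_iX_j\big)^{-1}\Big).
\]
The component of $Y_i$ in $\fm_d$ is $(1-a_i)X_d+R_{id}$, where $R_{id}$ depends only on the input and on $X_1,\dots,X_{d-1}$.
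Define recursively $X_d=-\sum_ip_iR_{id}$.
Then $eX_d=X_d$, so~\eqref{eq:gauge} holds in each degree.

\textbf{Step 2: the size of $X$.}
Expanding the inverse and the logarithm writes $R_{id}$ as a sum of at most $12^d$ terms.
Indeed, a term is determined by the degrees of its factors, their types ($X_j$, $U_{ij}$ or $a_iX_j$), and their grouping in the logarithm series.
One term is $U_{id}$.
Every other term is $\pm1/k$, with $k<n$, times a product of $s\ge2$ factors whose degrees $j$ add up to $d$.

Use the Frobenius norm on $\fm$, and the operator norm on $\End(\fm)$.
Choose an integer $\Delta\ge12^nK$ of polynomial bit length that is divisible by $n!$, clears the denominators of all $U_{ij},a_i,p_i$, and bounds their norms.
Say that a matrix has \emph{level} $q$ if its norm is at most $\Delta^q$ and its product with $\Delta^q$ is integral.
We show by induction that $X_d$ has level $8d-4$.
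Each factor of degree $j$ in a term of $R_{id}$ has level $8j-3$.
So a product of $s\ge2$ factors has level $8d-3s\le8d-6$.
The term $U_{id}$ also has level $8d-6$.
Applying $p_i$ adds one to the level.
One more power of $\Delta$ absorbs both the denominators $k$ and the number of terms.
This completes the induction.

Each $R_{id}$ is obtained by evaluating $Y_i$ with $X_d,\dots,X_{r-1}$ set to zero.
So $X$ is computed in polynomial time.
We now replace $A_i$ by $XA_iX^{-1}$.

\textbf{Step 3: the Lie algebra.}
Let $\fu$ be the Lie algebra generated by $\sum_iEY_i$.
It is spanned by left-normed brackets of fewer than $n$ elements of a basis of $\sum_iEY_i$.
Keeping a maximal independent set of brackets of each length, we compute $\fu$ in polynomial time.
The group $L$ normalizes $U=\exp(\fu\otimes\C)$, and $A_i=\exp(Y_i)\pi(A_i)$.
So $\oG\le U\rtimes L$ and $\pi(\oG)=L$.
It remains to prove $U\le\oG$.

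Write $\fu_\C=\fu\otimes\C$, and let $\fu'$ be the Lie algebra of $\oG\cap U$.
The subspace $\fu'+[\fu_\C,\fu_\C]$ is stable under $\oG$ and under $U$, hence under $L$.
Put $W'=\fu_\C/(\fu'+[\fu_\C,\fu_\C])$.
The image of $\oG$ in $W'\rtimes L$ meets $W'$ trivially, so it is isomorphic to $L$ and is reductive.
By complete reducibility, its affine action on $W'$ has a fixed point $w$.
This means that $Y_i=(1-a_i)w$ in $W'$ for all $i$.
Now~\eqref{eq:gauge} gives $ew=0$, so in $W'$ we have
\[
Y_i=(1-a_i)ew=0 .
\]
But the $Y_i$ generate $W'$ as a module over $E\otimes\C$.
Hence $W'=0$, which forces $\fu'=\fu_\C$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:data}}

The index of $T$ can be exponential, so we avoid computing $T$.
We need one more lemma.
Let $B=\bigoplus_jB_j$ be a semisimple algebra over any field, with simple components $B_j$ and centre $Z=\bigoplus_jZ_j$.
For $g\in B^\times$, let $\delta(g)\in Z^\times$ have as its $j$-th component the determinant over $Z_j$ of left multiplication by $g$ on $B_j$.
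The map $\delta$ is a homomorphism.

\begin{lem}\label{lem:delta}
If a virtually abelian group $\Gamma\le B^\times$ spans $B$, then every homomorphism $\varphi\colon\Gamma\to\R$ factors through $\delta(\Gamma)$.
\end{lem}

\begin{proof}
Let $\Gamma_0$ be an abelian normal subgroup of finite index $k$, and let $g\in\Gamma$ satisfy $\delta(g)=1$.
The element $z=\prod_{t\Gamma_0\in\Gamma/\Gamma_0}tg^kt^{-1}$ is central in $\Gamma$, so it lies in $Z$.
We have $\delta(z)=1$, and each component of $\delta(z)$ is a positive power of the corresponding component of $z$.
So $z$ has finite order, and $k^2\varphi(g)=\varphi(z)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
(i) By~\ref{F2}, the conjugation action of $G$ on $V=\End_\Q(W)$ is completely reducible.
Compute its isotypic components by applying~\ref{S1} to the span of $G$ in $\End_\Q(V)$.
The space $V^T$ of $T$-fixed vectors is the sum of the isotypic components on which $T$ acts trivially.
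These are exactly the components on which $G$ has finite image, since $T$ has finite index and lies in the connected group $\oG^{\,0}$.
So~\ref{S2} allows us to compute $V^T$.
This space is the centralizer of $C$.
As $T$ is normal, it acts completely reducibly on $W$.
By the double centralizer theorem, $C$ is the centralizer of $V^T$, which we find by linear algebra.

Use~\ref{S1} to list the homomorphisms $\omega\colon C\to\R$, and compute how the $A_i$ permute them.
For each $\omega$, with orbit $\Omega$, choose the $\tau_x$ as words of length less than $|\Omega|\le\dim C$.
By Schreier's lemma, the elements $\tau_{A_ix}^{-1}A_i\tau_x$ generate the stabilizer $H$.
Compute the span of $H$ in $\End_\Q(W)$, list its homomorphisms to $\R$ by~\ref{S1}, and keep those that are positive on these generators.
Their values on the generators are the non-zero entries of the matrices $\rho(A_i)$.

(ii) Let $B$ be the span of the virtually abelian group $\pi(G)$. It is semisimple.
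We claim that every homomorphism $\varphi\colon G\to\R$ has the form
\begin{equation}\label{eq:hom}
\varphi=\lambda\circ b+\psi\circ\delta\circ\pi,
\end{equation}
where $\lambda\colon W\to\R$ is $\Q$-linear and $G$-invariant, and $\psi\colon\delta(\pi(G))\to\R$ is a homomorphism.
By~\ref{F1}, the restriction of $\varphi$ to $N$ is $\lambda\circ\log$ for a $G$-invariant linear map $\lambda\colon\fn\to\R$.
Since $\varphi$ vanishes on $[T,T]$, the map $\lambda$ vanishes on $[\fu,\fu]$ by~\eqref{eq:derived}.
Extend it from $\fn/[\fu,\fu]$ to $W$ by zero on a $G$-stable complement.
Then $\varphi-\lambda\circ b$ is a homomorphism that vanishes on $N=\ker\pi$, and Lemma~\ref{lem:delta} proves the claim.

Conversely, every map~\eqref{eq:hom} is a homomorphism.
The invariant maps $\lambda$ are the solutions of a rational linear system.
The possible second summands form the orthogonal complement in $\R^K$ of the lattice of relations among the $\delta(\pi(A_i))$.
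We compute these elements using~\ref{S1}, regard them as commuting matrices acting on $Z$, and apply~\ref{S3}.
\end{proof}

\section{Beyond number fields}\label{sec:fields}

\subsection{Proof of Theorem~\ref{thm:undec}}

\begin{proof}
\textbf{Step 1: the machine.}
Fix a deterministic two-counter machine for which halting from a given configuration is undecidable~\cite{Minsky}.
Number its states $0,\dots,r-1$.
We may assume that it halts only in state $0$, with both counters empty.
Encode the configuration with state $q$ and counters $\alpha,\beta$ by the integer $r2^\alpha3^\beta+q$.
The halting configuration has code $r$.

Consider the instruction at a state $q\neq0$, and let $p\in\{2,3\}$ be the prime of its counter.
An increment leading to state $q'$ gives the rule $rk+q\mapsto rpk+q'$.
A decrement leading to $q'$, with a jump to $q''$ if the counter is zero, gives the rules
\[
rpk+q\mapsto rk+q',\qquad r(pk+i)+q\mapsto r(pk+i)+q''\quad(1\le i<p).
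\]
Let $k$ range over $\Z$.
We obtain $s$ rules $a_jk+b_j\mapsto c_jk+d_j$, whose left sides are disjoint arithmetic progressions avoiding $r$.
They define a partial function $f$ on $\Z$ that simulates the machine.
So the set $\Theta=\{z\in\Z\mid f^i(z)=r\text{ for some }i\ge0\}$ is undecidable.

Let $\mJ\subseteq\Z[X,X^{-1}]$ be the additive group generated by all differences $X^z-X^{f(z)}$.
For $z$ in the domain of $f$, we have $z\in\Theta$ if and only if $f(z)\in\Theta$.
So the sum of the coefficients of the monomials with exponent in $\Theta$ vanishes on $\mJ$.
Consequently,
\begin{equation}\label{eq:J}
m(X^z-X^r)\notin\mJ\qquad\text{for all }z\notin\Theta\text{ and }m\ge1.
\end{equation}

\textbf{Step 2: the group.}
For a row $x$ and a column $y$ of length $2s$, and a scalar $\zeta$, put
\[
u(x,y,\zeta)=\begin{pmatrix}1&x&\zeta\\0&I&y\\0&0&1\end{pmatrix},\qquad
D=\diag(X^{a_1},X^{c_1},\dots,X^{a_s},X^{c_s}),\qquad t=\diag(1,D,1).
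\]
We have
\[
u(x,y,\zeta)u(x',y',\zeta')=u(x+x',y+y',\zeta+\zeta'+xy'),\qquad t\,u(x,y,\zeta)\,t^{-1}=u(xD^{-1},Dy,\zeta).
\]
In particular, the commutator of $u(x,0,0)$ and $u(0,y,0)$ is $u(0,0,xy)$.
Let $x_j=e_{2j-1}^\top+e_{2j}^\top$ and $y_j=X^{b_j}e_{2j-1}-X^{d_j}e_{2j}$. Then
\begin{equation}\label{eq:pair}
x_jD^ky_j=X^{a_jk+b_j}-X^{c_jk+d_j},\qquad x_iD^ky_j=0\quad(i\neq j).
\end{equation}
Let $\Sigma$ consist of $t$, all $u(x_j,0,0)$, all $u(0,y_j,0)$, and their inverses, and let $H=\langle\Sigma\rangle$.
Consider the matrices $u(x,y,\zeta)t^k$ with $x$ in the $\Z$-span of the $x_jD^i$, with $y$ in the $\Z$-span of the $D^iy_j$, and with $\zeta\in\mJ$, where $i$ and $k$ range over $\Z$.
By~\eqref{eq:pair} they form a group, which contains $\Sigma$.
So $u(0,0,\zeta)\in H$ implies $\zeta\in\mJ$.

Let $\Gamma$ be generated by $\Sigma$, $\diag(1,X,1,\dots,1)$, $u(e_1^\top,0,0)$ and $u(0,e_1,0)$.
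Taking commutators shows that $\Gamma$ contains $u(0,0,\zeta)$ for every $\zeta\in\Z[X,X^{-1}]$.
These matrices are central, and the quotient by them is metabelian.

\textbf{Step 3: the reduction.}
Given $z\in\Z$, put $w=u(0,0,X^z-X^r)$ and
\[
\mG_z=\{w\}\cup\{hw\mid h\in\Sigma\}\subseteq\Gamma .
\]
A product of $m\ge1$ elements of $\mG_z$ lies in $Hw^m$.
If it equals $I$, then $w^m\in H$, and $z\in\Theta$ by~\eqref{eq:J}.

Conversely, let $z\in\Theta$.
Telescoping along the run from $z$ to $r$ and using~\eqref{eq:pair}, we write $w^{-1}=\prod_\nu[g_\nu,h_\nu]$.
Here $g_\nu=u(x_j,0,0)$ and $h_\nu=u(0,-D^ky_j,0)$ lie in $H$, with $j$ and $k$ depending on $\nu$.
Then $w^{-m^2}=\prod_\nu[g_\nu^m,h_\nu^m]$, which is a word of length $O(m)$ over $\Sigma$.
Append $hh^{-1}$ for every $h\in\Sigma$.
For large $m$, the resulting word has length $l<m^2$.
Replace each letter $h$ by $hw$, and append $m^2-l$ copies of $w$.
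We get a word with product $I$ that uses every element of $\mG_z$.

So $\langle\mG_z\rangle$ is a group if $z\in\Theta$, and it does not contain $I$ if $z\notin\Theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:charp}}

\begin{proof}
By restriction of scalars, assume $F=\F_p(X_1,\dots,X_m)$.
By the theorems of Mal'cev and Kolchin~\cite{Wehr}, $G$ has a normal subgroup $T$ of finite index such that $[T,T]$ is unipotent and acts trivially on the composition factors of $F^n$.
Unipotent matrices have finite order in characteristic $p$.

Suppose that no homomorphism $G\to\R$ is an obstruction.
Lemma~\ref{lem:onto} gives $(M\cap T)[T,T]=T$.
So for $g\in M\cap T$ there is $g'\in M$ such that $gg'$ has finite order, and therefore $g^{-1}\in M$.
Every element of $M$ has a positive power in $T$, so $M=G$.
Hence Algorithm~\ref{alg} is correct when it tests homomorphisms only.
It remains to compute $\Hom(G,\R)$ in polynomial time.

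Let $B$ be the span of $G$ modulo its radical.
For fixed $p$ and $m$, this algebra and its simple components are computable in polynomial time~\cite{IRS}.
(That algorithm uses randomness only to factor polynomials over finite fields, which can be done deterministically for fixed $p$.)
The map $G\to B^\times$ has unipotent kernel and virtually abelian image.
So by Lemma~\ref{lem:delta}, every homomorphism $G\to\R$ factors through $\delta$.
Let $\delta_i$ be the matrix of multiplication by $\delta(A_i)$ on the centre of $B$, and write $\delta^e=\prod_i\delta_i^{e_i}$.
Then $\Hom(G,\R)$ is the orthogonal complement of
\[
\Lambda=\{e\in\Z^K\mid\delta^e\text{ has finite order}\}.
\]

Let $\mathcal V$ consist of the valuation $-\deg$ of $F$ and the valuations at the irreducible factors of the denominators of the entries of the $\delta_i^{\pm1}$.
These factors are found in polynomial time~\cite{Lenstra}.
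Extend each $\nu\in\mathcal V$ to the algebraic closure of $F$, and define
\[
q(e)=\sum_{\nu\in\mathcal V}\ \sum_{\alpha}\nu(\alpha)^2,
\]
where $\alpha$ runs over the eigenvalues of $\delta^e$ with multiplicity.
The $\delta_i$ are simultaneously triangularizable, so $q$ is a positive semidefinite rational quadratic form in $e$.
The numbers $\nu(\alpha)$ can be read off the Newton polygon of the characteristic polynomial of $\delta^e$.
Evaluating $q$ at the unit vectors and their pairwise sums gives its Gram matrix in polynomial time.

Clearly $q$ vanishes on $\Lambda$.
Conversely, if $q(e)=0$, the coefficients of the characteristic polynomial of $\delta^e$ are integral at every irreducible polynomial and have degree at most zero.
So they lie in $\F_p$, and $e\in\Lambda$.
Hence $\Hom(G,\R)$ is the column space of the Gram matrix of $q$.
\end{proof}

\appendix
\section{Omitted proofs from Section~\ref{sec:prelim}}\label{app}

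\begin{proof}[Proof of Lemma~\ref{lem:schreier}]
Let $N_1$ be the group generated by $P\cap N$.
For each $x\in\Gamma/N$ choose $u_x\in P\cap x$ and $v_x\in P\cap x^{-1}$, with $u_N=1$.
For $m\in P$,
\[
u_xmu_{xm}^{-1}=(u_xmv_{xm})(u_{xm}v_{xm})^{-1}\in N_1 .
\]
So right multiplication by $m$ permutes the cosets $N_1u_x$.
Their union is therefore all of $\Gamma$, and intersecting it with $N$ gives $N=N_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nil}]
We follow~\cite{Shafrir,BCM}.
First let $\Gamma$ be abelian.
The convex cone generated by $P$ in $\Gamma\otimes\R$ lies in no closed half-space, so it is the whole space.
For $m\in P$, the image of $m^{-1}$ is thus a non-negative combination of linearly independent images of elements of $P$, and the coefficients are rational.
So $m^km'$ has finite order for some $k\ge1$ and $m'\in P$.
Hence $m^{-1}\in P$, and $P=\Gamma$.

Now let $\Gamma$ have class $d\ge2$, with lower central series $\Gamma=\Gamma_1\ge\Gamma_2\ge\cdots$, and let $Z=\Gamma_d$.
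By induction $PZ=\Gamma$, so $P\cap Z$ generates $Z$ by Lemma~\ref{lem:schreier}.
Let $\varphi\colon Z\to\R$ be a homomorphism that is non-negative on $P\cap Z$.
Given $x\in\Gamma$ and $y\in\Gamma_{d-1}$, choose $z_1,\dots,z_4\in Z$ such that $xz_1$, $yz_2$, $x^{-1}z_3$ and $y^{-1}z_4$ lie in $P$.
The product of their $k$-th powers is
\[
[x,y]^{k^2}(z_1z_2z_3z_4)^k\in P\cap Z .
\]
Letting $k\to\infty$ gives $\varphi([x,y])\ge0$.
Replacing $x$ by $x^{-1}$ gives the reverse inequality.
These commutators generate $Z$, so $\varphi=0$.
By the abelian case, $Z\subseteq P$, and so $P=\Gamma$.
\end{proof}

\end{document}
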